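\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\block}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Short proofs for spectral pollution in substitution systems}
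\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Band, Beckus, Pogorzelski and Tenenbaum showed that iterating a substitution
produces finitely many limit subshifts, that a point defect leaves the essential
spectrum unchanged, and that a line defect, such as that of the table tiling, can
add spectrum of positive Lebesgue measure. We give short, self-contained proofs
of these results. The analytic part consists of comparing the norm of a band
matrix with its largest entry and taking $n$-th roots. It needs no Weyl
sequences, cut-off functions or commutator estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec:Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The table and the chair substitutions on $\Z^2$ \cite{Rob99} illustrate the
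subject of this note. Iterating either of them on a constant configuration gives
periodic Schr\"odinger operators, whose spectra one would like to use as
approximations of the aperiodic spectrum. The iterates can, however, retain
patches that never occur in the substitution system. In the limit these patches
fill a line for the table and sit at a point for the chair. Band, Beckus,
Pogorzelski and Tenenbaum \cite{BBPT26} proved that a point defect does not affect
the essential spectrum, whereas a line defect can change both the essential
spectrum and its Lebesgue measure. We give simpler proofs of the three theorems of
their paper and of its main conclusion, the \emph{spectral pollution} for the table
tiling.

We keep most of the notation of \cite{BBPT26}. Fix a finite alphabet $\Aa$ and a
countable group $\Gamma$ with identity $e$. A \emph{patch} with support
$M\subseteq\Gamma$ is a map $P:M\to\Aa$, and its translates are given by
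$(\gamma P)(x)=P(\gamma^{-1}x)$. We write $P\prec Q$ when some translate of $P$ is
a restriction of $Q$. The \emph{dictionary} $W(\omega)$ of a configuration
$\omega\in\Aa^\Gamma$ consists of the finite patches $P\prec\omega$, and
$W(\Omega):=\bigcup_{\omega\in\Omega}W(\omega)$. A subscript $K$ selects the
patches with support $K$.

A \emph{subshift} is a non-empty, closed, translation invariant set
$\Omega\subseteq\Aa^\Gamma$. It is \emph{minimal} if it contains no other subshift.
Since $\Omega$ is closed, $\omega\in\Omega$ is equivalent to
$W(\omega)\subseteq W(\Omega)$. The orbit closure $\overline{\Orb(\omega)}$ has
dictionary $W(\omega)$. The space $\Jj$ of subshifts is compact in the Hausdorff
metric, and $\Omega_k\to\Omega$ means that, for each finite $K\subseteq\Gamma$, we
have $W(\Omega_k)_K=W(\Omega)_K$ for all large $k$.

Suppose that $D:\Gamma\to\Gamma$ is a homomorphism, $F\subseteq\Gamma$ is finite, and
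$(\gamma,f)\mapsto D(\gamma)f$ is a bijection $\Gamma\times F\to\Gamma$. A rule
$S_0:\Aa\to\Aa^F$ then defines a \emph{substitution} on patches by
\[
S(P)\bigl(D(\gamma)f\bigr):=S_0\bigl(P(\gamma)\bigr)(f).
\]
The map $S$ is continuous on $\Aa^\Gamma$. It preserves the relation $\prec$,
because $S(\gamma P)=D(\gamma)S(P)$. A finite patch $P$ is \emph{legal} if
$P\prec S^n(a)$ for some $a\in\Aa$ and $n\in\N$. We denote the set of legal patches
by $W(S)$ and put $\Omega(S):=\{\omega\mid W(\omega)\subseteq W(S)\}$.

Finally, let $\Gamma=\Z^d$ with standard basis $e_1,\dots,e_d$, let $\Omega\in\Jj$,
and let $T\subseteq\Z^d$ be finite. A configuration $\rho$ has a \emph{pure line
defect} relative to $(\Omega,T)$ if
\[
\{m\in\Z^d \mid \rho|_{m+T}\notin W(\Omega)\}=\Z e_i
\qquad\text{for some } 1\le i\le d.
\]

\subsection{Table tiling}\label{Subsec:Table}

Here $\Gamma=\Z^2$, $D(m)=2m$, $F=\{0,1\}^2$ and $\Aa=\{r,y,b,g\}$. With $e_1$
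pointing right and $e_2$ pointing up, the rule is
\begin{equation}\label{Eq:Table}
r\mapsto\block yrgr,\qquad y\mapsto\block rbyy,\qquad
b\mapsto\block bybg,\qquad g\mapsto\block ggrb .
\end{equation}
The set $\Omega(S)$ is non-empty by compactness, and $S$ maps it into itself. For
every letter $u$, the block $S^2(u)$ contains all four letters. Hence a given legal
patch occurs in $S^n(\omega)$ for all $\omega\in\Aa^{\Z^2}$ once $n$ is large. In
particular, $W(\Omega(S))=W(S)$.

The next statement contains \cite[Cor.~2.10(a)]{BBPT26}. We do not need a list of
the legal $2\times2$ patches. It is enough to remember that $r$ and $b$ are the two
halves of a horizontal domino.

\begin{proposition}\label{Prop:Table}
Let $\omega_a$ be the constant configuration with value $a\in\Aa$, let
$j\in\{0,1\}$, and let $T=\{-1,0\}^2$.
\begin{enumerate}[(a)]
\item The limit $\rho_j:=\lim_n S^{2n+j}(\omega_a)$ exists, and $S^2(\rho_j)=\rho_j$.
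\item We have
$\lim_n\overline{\Orb(S^{2n+j}(\omega_a))}=\overline{\Orb(\rho_j)}\supseteq\Omega(S)$.
\item The configuration $\rho_j$ has a pure line defect relative to $(\Omega(S),T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $t\in T$ we have $S(\omega)(t)=S_0(\omega(t))(-t)$. By \eqref{Eq:Table},
each of the four maps $u\mapsto S_0(u)(f)$ is a transposition, so $S^2(\omega)$ and
$\omega$ agree on $T$. Therefore $S^{n+2}(\omega)$ and $S^n(\omega)$ agree on
$C_n:=\{-2^n,\dots,2^n-1\}^2$. Thus $\rho_j$ exists, it is fixed by the continuous
map $S^2$, and
\begin{equation}\label{Eq:Agree}
\rho_j|_{C_n}=S^n(\omega_a)|_{C_n}\qquad\text{for } n\equiv j \pmod 2.
\end{equation}

(b) Fix a finite set $K$ and let $n\equiv j \pmod 2$ be large. Since $S^n(\omega_a)$
is $2^n\Z^2$-periodic, all its $K$-patches occur inside $C_n$. The finitely many
$K$-patches of $\rho_j$ also occur inside $C_n$. So \eqref{Eq:Agree} gives
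$W(S^n(\omega_a))_K=W(\rho_j)_K$. As noted above, the left-hand side contains $W(S)_K$.

(c) Transposing the blocks and exchanging $r\leftrightarrow y$, $b\leftrightarrow g$
preserves \eqref{Eq:Table}. The corresponding reflection
$(m_1,m_2)\mapsto(-1-m_2,-1-m_1)$ preserves $T$ and exchanges the strips
$\Z e_1+T$ and $\Z e_2+T$. We may therefore assume $a\in\{r,b\}$.

Call a horizontal pair of adjacent letters $uv$ \emph{matched} if
$u=r\Leftrightarrow v=b$. All rows of the blocks in \eqref{Eq:Table} are matched.
An entry in the right column of $S_0(u)$ equals $r$ exactly when $u=r$, and an
entry in the left column of $S_0(v)$ equals $b$ exactly when $v=b$. Hence each of
the two pairs joining $S_0(u)$ to $S_0(v)$ is matched if and only if $uv$ is.
By induction, legal patches contain only matched pairs. The pair $aa$ is not
matched, so the same induction shows that no pair of $S^n(\omega_a)$ at the sites
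$(-1,k),(0,k)$ is matched. Thus $\rho_j|_{m+T}$ is not legal for $m\in\Z e_2$.

If $m\notin\Z e_2$, then $m+T$ lies in the left or right half of $C_n$ for a large
$n\equiv j\pmod 2$. By \eqref{Eq:Agree}, the restriction of $\rho_j$ to either half
is a translate of $S^n\binom aa$. This patch is legal, since $\binom aa$ is a column
of $S_0(a)$.
\end{proof}

\subsection{Summary and earlier work}\label{Subsec:Summary}

Section~\ref{Sec:Spectral} treats the spectral effect of defects, and
Section~\ref{Sec:Limits} treats the limit subshifts of a general substitution. The
statements correspond to those of \cite{BBPT26} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Result & In \cite{BBPT26} & Here\\ \hline
Point defects preserve the essential spectrum & Thm.~2.2 & Thm.~\ref{Thm:Ess}\\
Line defects can add positive measure & Thm.~2.9 & Thm.~\ref{Thm:Line}\\
Spectral pollution for the table tiling & Cor.~2.10 &
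  Prop.~\ref{Prop:Table}, Cor.~\ref{Cor:Table}\\
Finitely many limit subshifts and spectra & Thm.~3.6, Cor.~3.7 &
  Thm.~\ref{Thm:Limits}, Cor.~\ref{Cor:Spectra}
\end{tabular}
\end{center}

The main simplification concerns the essential spectrum. The proof in
\cite{BBPT26} localizes Weyl sequences by means of the cut-off and commutator
estimates of \cite{BT21}. It needs a second argument for the opposite inclusion,
and it quotes the spectral theory of minimal families from \cite{BLLS17}. One could
instead quote the known description of the essential spectrum by limit operators,
see \cite{RRS98,LaSi06,LiSe14,SW17} and, for graphs of subexponential growth,
\cite{Eli19,BE20}. This moves the work into those results, which rest on
localization, operator algebras or generalized eigenfunctions. We prove the
required case, formula \eqref{Eq:LimitOp}, directly, and obtain both inclusions at
once. The same computation gives the continuity of spectra, which \cite{BBPT26}
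takes from \cite{BBdN18}. The only result from spectral theory that we use for this
is the textbook identity \eqref{Eq:Calculus}.

Two of the ideas are borrowed. Removing a volume factor by passing to high powers is
familiar from Hulanicki's work on group algebras \cite{Hul66,Hul72}. Locating the
spectrum through norms of quadratic polynomials is taken from Beckus and Bellissard
\cite{BB16}.

For line defects we follow \cite{BBPT24,BBPT26} in putting a large weight on
forbidden patches. We also decouple the line from its complement, which makes the
new spectrum explicit and allows any operator to be prescribed on the subshift.
Tenenbaum \cite{Ten26} studies line defects of general block substitutions through
automata acting on patches along an axis. The proof of
Proposition~\ref{Prop:Table}(c) follows such patches too, but records only whether
they are matched. Theorem~\ref{Thm:Limits} uses the testing domains of \cite{BBPT24}
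and the pigeonhole idea of \cite{BBPT26}. We apply that idea to all patch sizes at
once, which removes three lemmas and one hypothesis.

We do not revisit the combinatorics of the chair tiling or the general theory of
fixed points in \cite[Sec.~4--6]{BBPT26}, since none of the results in the table
above needs them. Our method does not reach amenable groups of exponential growth,
an extension mentioned, but not carried out, in \cite[Sec.~2.1]{BBPT26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral results}\label{Sec:Spectral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R\subseteq\Gamma$ be a finite set containing $e$. An operator family
$A=(A_\omega)_{\omega\in\Aa^\Gamma}$ on $\ell^2(\Gamma)$ has \emph{range} $R$ if
\[
(A_\omega\psi)(\gamma)=\sum_{\eta\in R}t_\eta(\gamma^{-1}\omega)\,\psi(\gamma\eta)
\]
with continuous \emph{coefficients} $t_\eta:\Aa^\Gamma\to\C$. Such a family is
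uniformly bounded. If $A'$ has range $R'$, then $AA'$ has range $RR'$, with the
continuous coefficients
$\omega\mapsto\sum_{\eta\eta'=\zeta}t_\eta(\omega)t'_{\eta'}(\eta^{-1}\omega)$ for
$\zeta\in RR'$. In particular, $A^n$ has range $R^n=R\cdots R$.

A \emph{Schr\"odinger operator of finite range} is such a family $H$ in which every
$H_\omega$ is self-adjoint. For $\Omega\in\Jj$ we write
$\sigma(H_\Omega):=\overline{\bigcup_{\omega\in\Omega}\sigma(H_\omega)}$.

Let $\|X\|_\ess:=\inf\{\|X-C\| \mid C\text{ compact}\}$. For a bounded self-adjoint
operator $X$ on an infinite-dimensional Hilbert space and a polynomial $p$, the
functional calculus for $X$ and for its image in the Calkin algebra gives
\begin{equation}\label{Eq:Calculus}
\|p(X)\|=\max_{\sigma(X)}|p|,\qquad \|p(X)\|_\ess=\max_{\sigma_\ess(X)}|p|.
\end{equation}

\subsection{The essential spectrum}\label{Subsec:Ess}

In this subsection $\Gamma$ is infinite and has \emph{subexponential growth}, that is,
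\[
(\sharp R^n)^{1/n}\longrightarrow1
\qquad\text{for every finite } R\subseteq\Gamma \text{ with } e\in R.
\]
Let $B(x,r)$ denote the open balls of a left-invariant proper metric $d_\Gamma$ on
$\Gamma$. The hypothesis of \cite[Thm.~2.2]{BBPT26} is that $\sharp B(e,r)$ is
comparable to a positive power of $r$. It implies ours, since
$R^n\subseteq B(e,1+n\max_{\eta\in R}d_\Gamma(e,\eta))$.

We write $\gamma\to\infty$ when $\gamma$ leaves every finite set. The accumulation
points of $\gamma^{-1}\rho$ as $\gamma\to\infty$ form the set
\[
L(\rho):=\bigcap_{K\subseteq\Gamma\text{ finite}}
\overline{\{\gamma^{-1}\rho\mid\gamma\notin K\}}.
\]
It is closed, invariant and, by compactness, non-empty. So $L(\rho)$ is a subshift.

\begin{theorem}\label{Thm:Ess}
Let $H$ be a Schr\"odinger operator of finite range and let $\rho\in\Aa^\Gamma$. Then
\begin{equation}\label{Eq:LimitOp}
\sigma_\ess(H_\rho)=\sigma(H_{L(\rho)}).
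\end{equation}
Suppose moreover that $\Omega$ is a minimal subshift, that $T\subseteq\Gamma$ is finite,
and that $\rho|_{B(x,r)}\in W(\Omega)$ for every ball with $r\ge1$ that misses $T$. Then
\[
\sigma_\ess(H_\rho)=\sigma(H_\Omega)=\sigma_\ess(H_\omega)
\qquad\text{for all }\omega\in\Omega.
\]
\end{theorem}

The second assertion is \cite[Thm.~2.2]{BBPT26}, without the assumptions made there
that the coefficients are locally constant and that $\rho$ is a fixed point of a
substitution. For the proof we compare norms with matrix entries. If $A$ has range
$R$ and $\Omega\in\Jj$, put
\[
[A]_\Omega:=\max_{\omega\in\Omega}\,\max_{\eta\in R}|t_\eta(\omega)|.
\]

\begin{lemma}\label{Lem:Entries}
If $A$ has range $R$ and $\rho\in\Aa^\Gamma$, then
\[
[A]_{\overline{\Orb(\rho)}}\le\|A_\rho\|\le\sharp R\cdot[A]_{\overline{\Orb(\rho)}},
\qquad
[A]_{L(\rho)}\le\|A_\rho\|_\ess\le\sharp R\cdot[A]_{L(\rho)}.
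\]
\end{lemma}

\begin{proof}
For $\eta\in R$ let
$f_\eta(\gamma):=t_\eta(\gamma^{-1}\rho)=\langle A_\rho\delta_{\gamma\eta},\delta_\gamma\rangle$.
By continuity and compactness,
\[
\sup_{\gamma}|f_\eta(\gamma)|=\max_{\overline{\Orb(\rho)}}|t_\eta|,\qquad
\limsup_{\gamma\to\infty}|f_\eta(\gamma)|=\max_{L(\rho)}|t_\eta|.
\]
The lower bounds hold because no entry exceeds the norm, and because
$\langle C\delta_{\gamma\eta},\delta_\gamma\rangle\to0$ as $\gamma\to\infty$ for compact
$C$. For the upper bounds, note that $A_\rho$ is a sum of $\sharp R$ terms, each a
unitary shift followed by multiplication by one $f_\eta$. Apply the triangle
inequality. For the essential norm, first set the $f_\eta$ to zero on an arbitrarily
large finite set, which is a perturbation of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ess}]
Fix $E\in\R$ and $c\ge\sup_\omega\|H_\omega-E\|^2$. Consider the family
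\[
A:=c-(H-E)^2,
\]
and let $R$ be a range for it. We have $0\le A_\omega\le c$. By \eqref{Eq:Calculus},
$\|A_\omega^n\|=\|A_\omega\|^n$ and $\|A_\omega^n\|_\ess=\|A_\omega\|_\ess^n$. Apply
Lemma~\ref{Lem:Entries} to $A^n$ and take $n$-th roots. The factor
$(\sharp R^n)^{1/n}$ tends to $1$. Using \eqref{Eq:Calculus} once more, we obtain
\begin{align}
c-\dist\bigl(E,\sigma_\ess(H_\rho)\bigr)^2
 &=\|A_\rho\|_\ess=\lim_{n\to\infty}[A^n]_{L(\rho)}^{1/n},\label{Eq:RootEss}\\
c-\dist\bigl(E,\sigma(H_\Xi)\bigr)^2
 &=\sup_{\xi\in\Xi}\|A_\xi\|=\lim_{n\to\infty}[A^n]_{\Xi}^{1/n}
 \qquad\text{for all }\Xi\in\Jj.\label{Eq:Root}
\end{align}
For \eqref{Eq:Root}, we took the supremum over $\xi\in\Xi$ in the first estimate of the
lemma before passing to the limit. For $\Xi=L(\rho)$ the right-hand sides coincide.
Hence the two closed sets in \eqref{Eq:LimitOp} have the same distance from every
$E\in\R$, and so they are equal.

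Now let $\Omega$ and $T$ be as in the second assertion, and let $\xi\in L(\rho)$ and
$r\ge1$. The patch $\xi|_{B(e,r)}$ is a translate of $\rho|_{B(\gamma,r)}$ for
infinitely many $\gamma$, and only finitely many of these $\gamma$ have
$B(\gamma,r)\cap T\neq\emptyset$. So this patch lies in $W(\Omega)$. Thus
$L(\rho)\subseteq\Omega$, and minimality gives $L(\rho)=\Omega$. Likewise
$L(\omega)=\Omega$ for $\omega\in\Omega$. The assertion follows from \eqref{Eq:LimitOp}.
\end{proof}

Formula \eqref{Eq:Root} also turns limits of subshifts into limits of spectra. For
general amenable groups this continuity is due to \cite{BBdN18}.

\begin{proposition}\label{Prop:Continuity}
Let $H$ be a Schr\"odinger operator of finite range. Then
$\sigma(H_\rho)=\sigma(H_{\overline{\Orb(\rho)}})$ for all $\rho\in\Aa^\Gamma$, and the
map $\Jj\ni\Xi\mapsto\sigma(H_\Xi)$ is continuous in the Hausdorff metric.
\end{proposition}

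\begin{proof}
Let $E$, $c$, $A$ and $R$ be as above. The first estimate of Lemma~\ref{Lem:Entries} gives
\[
c-\dist(E,\sigma(H_\rho))^2=\|A_\rho\|=\lim_{n\to\infty}[A^n]_{\overline{\Orb(\rho)}}^{1/n},
\]
and comparison with \eqref{Eq:Root} proves the first claim.

Each map $\Xi\mapsto[A^n]_\Xi$ is continuous, being the maximum over $\Xi$ of a fixed
continuous function. The limit in \eqref{Eq:Root} is uniform in $\Xi$, since the error
is at most $c\,(1-(\sharp R^n)^{-1/n})$. Hence $\Xi_k\to\Xi$ implies
$\dist(E,\sigma(H_{\Xi_k}))\to\dist(E,\sigma(H_\Xi))$ for every $E$. These functions of
$E$ are $1$-Lipschitz, so they converge uniformly on a compact interval containing all
the spectra. This is Hausdorff convergence.
\end{proof}

\subsection{The Lebesgue measure of the spectrum}\label{Subsec:Leb}

Let $\Gamma=\Z^d$, and let
$(\Delta\psi)(m)=\sum_{i=1}^d\bigl(\psi(m+e_i)+\psi(m-e_i)\bigr)$.

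\begin{theorem}\label{Thm:Line}
Let $\Omega\in\Jj$, let $T\subseteq\Z^d$ be finite, and let $H$ be a Schr\"odinger
operator of range $R$. There are an interval $I$ of length $4$ and a Schr\"odinger
operator $\tilde H$ of range $R\cup\{\pm e_1,\dots,\pm e_d\}$ such that
\[
\tilde H_\omega=H_\omega\qquad\text{and}\qquad
I\subseteq\sigma_\ess(\tilde H_\rho)\setminus\sigma(\tilde H_\omega)
\]
for all $\omega\in\Omega$ and all $\rho$ with a pure line defect relative to $(\Omega,T)$.
\end{theorem}

\begin{proof}
Let $\Pi_\xi$ be multiplication by the indicator function of
$\{m\mid\xi|_{m+T}\notin W(\Omega)\}$. The family $\Pi$ has range $\{0\}$ and a locally
constant coefficient. Choose $\lambda>2+\sup_\omega\|H_\omega\|$ and set
\[
\tilde H:=(1-\Pi)H(1-\Pi)+\Pi(\Delta+\lambda)\Pi,\qquad I:=[\lambda-2,\lambda+2].
\]
For $\omega\in\Omega$ we have $\Pi_\omega=0$, so $\tilde H_\omega=H_\omega$, and the
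spectrum of this operator misses $I$. If $\rho$ has a pure line defect, then $\Pi_\rho$
projects onto some $\ell^2(\Z e_i)$. This subspace reduces $\tilde H_\rho$, which acts on
it as the adjacency operator of $\Z$ plus $\lambda$. Thus $I\subseteq\sigma(\tilde H_\rho)$.
As $I$ has no isolated points, it lies in the essential spectrum.
\end{proof}

\begin{remark}
The choice $H=\Delta$ gives \cite[Thm.~2.9]{BBPT26}. That statement names $T$ after the
operator, but the operator constructed in its proof depends on $T$, as ours does. We have
therefore fixed $T$ at the outset.

The operator used there is $\Delta+\lambda\Pi$. A reader who wants all hopping terms to
equal $1$ can take this operator and separate variables, as in \cite{BBPT26}. One has
$\Delta+\lambda\Pi_\rho\cong\Delta_{\Z}\otimes1+1\otimes h$, where
$h=\Delta_{\Z^{d-1}}+\lambda 1_{\{0\}}$, and
$\theta:=\max\sigma(h)\ge\langle h\delta_0,\delta_0\rangle=\lambda$. So the spectrum
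contains $[\theta-2,\theta+2]$, which misses $\sigma(\Delta)=[-2d,2d]$ if $\lambda>2d+2$.
\end{remark}

We can now complete the proof of spectral pollution for the table tiling. A single
operator gives both parts (b) and (c) of \cite[Cor.~2.10]{BBPT26}.

\begin{corollary}\label{Cor:Table}
Let $S$, $\omega_a$ and $\rho_j$ be as in Proposition~\ref{Prop:Table}. For every
Schr\"odinger operator $H$ of finite range on $\Z^2$ there is another one, $\tilde H$,
which agrees with $H$ on $\Omega(S)$ and has the following properties for $j\in\{0,1\}$
and $\omega\in\Omega(S)$.
\begin{enumerate}[(a)]
\item We have
$\lim_n\sigma(\tilde H_{S^{2n+j}(\omega_a)})=\sigma(\tilde H_{\rho_j})\supseteq\sigma(H_\omega)$.
\item The set $\sigma_\ess(\tilde H_{\rho_j})\setminus\sigma(H_\omega)$ contains an
interval of length $4$.
\end{enumerate}
In particular, $\sigma_\ess(\tilde H_{\rho_j})\ne\sigma_\ess(H_\omega)$ and
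$\Leb(\sigma(\tilde H_{\rho_j}))\ge\Leb(\sigma(H_\omega))+4$.
\end{corollary}

\begin{proof}
Take $\tilde H$ from Theorem~\ref{Thm:Line} with $\Omega=\Omega(S)$ and $T=\{-1,0\}^2$.
Then (b) follows from Proposition~\ref{Prop:Table}(c), and (a) follows from
Propositions~\ref{Prop:Table}(b) and~\ref{Prop:Continuity}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit subshifts of substitutions}\label{Sec:Limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to a substitution $S$ on an arbitrary countable group $\Gamma$. Define
$\pi:\Gamma\to\Gamma$ by $\pi(D(\gamma)f):=\gamma$ for $f\in F$. If a patch $P$ has
support $M$, then $S^n(P)$ has support $\pi^{-n}(M)$.

\begin{definition}\label{Def:Testing}
A finite set $T\subseteq\Gamma$ is a \emph{testing domain} if for every finite
$K\subseteq\Gamma$ there is $n_K\in\N$ such that $\pi^n(xK)$ lies in a left translate of
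$T$ whenever $n\ge n_K$ and $x\in\Gamma$.
\end{definition}

The convenient testing domains of \cite[Def.~3.4]{BBPT26} have this property by the
first of their two defining conditions. We do not need the second.

For $\Qq\subseteq\Aa^T$ and $\ell\in\N$, let $W(\Qq,\ell)$ be the set of finite patches
$P$ such that $P\prec S^{s\ell}(Q)$ for some $Q\in\Qq$ and some integer $s\ge0$.

\begin{theorem}\label{Thm:Limits}
Suppose that $S$ has a testing domain $T$. Let $\omega_0\in\Aa^\Gamma$ and
$\omega_n:=S^n(\omega_0)$. There are a positive integer $\ell\le2^{\sharp(\Aa^T)}$ and
sets $\Qq_0,\dots,\Qq_{\ell-1}\subseteq\Aa^T$ such that
\[
\lim_{n\to\infty}\overline{\Orb(\omega_{n\ell+j})}
=\Omega_j:=\{\omega\in\Aa^\Gamma\mid W(\omega)\subseteq W(\Qq_j,\ell)\},
\qquad 0\le j<\ell.
\]
\end{theorem}

\begin{corollary}\label{Cor:Spectra}
In this situation, $\sigma(H_{\omega_{n\ell+j}})\to\sigma(H_{\Omega_j})$ in the Hausdorff
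metric for every Schr\"odinger operator $H$ of finite range.
\end{corollary}

\begin{proof}
If $\Gamma$ is finite, then the orbits, and hence the spectra, are eventually constant.
Otherwise Proposition~\ref{Prop:Continuity} applies once we know that $\Gamma$ has
subexponential growth. Let $R\supseteq T^{-1}T$ be finite and put $n:=n_{R^2}$. For
$x\in\Gamma$ and $z\in R^2$, the points $\pi^n(x)$ and $\pi^n(xz)$ lie in one translate
of $T$, so $\pi^n(xz)\in\pi^n(x)R$. By induction, $\pi^n(R^{2m})\subseteq\pi^n(e)R^m$.
The fibers of $\pi^n$ have $(\sharp F)^n$ elements, so
$\sharp R^{2m}\le(\sharp F)^n\,\sharp R^m$ for all $m$. Thus $\sharp R^m$ grows at most
polynomially in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Limits}]
Let $K$ be finite and $n\ge n_K$. Each translate $xK$ lies in some $\pi^{-n}(\gamma T)$,
where $S^n(\omega)$ coincides with $S^n(\omega|_{\gamma T})$. Since $S$ preserves $\prec$,
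it follows that
\begin{equation}\label{Eq:Dictionary}
W(S^n(\omega))_K=\{P\in\Aa^K\mid P\prec S^n(Q)\text{ for some }Q\in W(\omega)_T\}
\qquad\text{for all }\omega\in\Aa^\Gamma.
\end{equation}
By the pigeonhole principle, $W(\omega_k)_T=W(\omega_{k+\ell})_T$ for some
$0\le k<k+\ell\le2^{\sharp(\Aa^T)}$. Then \eqref{Eq:Dictionary} gives
$W(\omega_n)_K=W(\omega_{n+\ell})_K$ for every finite $K$ and all $n\ge k+n_K$. So for each
$j$ the sequence $W(\omega_{n\ell+j})_K$ is eventually constant. Call its final value
$W_{j,K}$, and put $\Qq_j:=W_{j,T}$.

We claim that $W_{j,K}=W(\Qq_j,\ell)_K$. For the inclusion $\subseteq$, choose $m$ with
$W(\omega_{m\ell+j})_T=\Qq_j$ and apply \eqref{Eq:Dictionary} to $\omega_{m\ell+j}$, with $n$
a large multiple of $\ell$. Conversely, let $P\in\Aa^K$ satisfy $P\prec S^{s\ell}(Q)$ with
$Q\in\Qq_j$. For all large $n$ we have $Q\prec\omega_{n\ell+j}$, and hence
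$P\prec\omega_{(n+s)\ell+j}$. Thus $P\in W_{j,K}$.

By the claim, every limit point of $\bigl(\overline{\Orb(\omega_{n\ell+j})}\bigr)_n$ has
dictionary $W(\Qq_j,\ell)$ and therefore equals $\Omega_j$. Since $\Jj$ is compact, the
sequence converges to $\Omega_j$.
\end{proof}

\end{document}
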